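\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\def\calh{{\mathcal H}}
\def\op{{\mathrm{op}}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf A SHORT CONSTRUCTION OF THE QUANTUM GROUP\\ OF A PREREGULAR FORM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Bichon--Dubois-Violette presentation of the universal Hopf algebra of a preregular multilinear form is deduced from one elementary lemma on matrices. The lemma removes one family of relations and supplies the antipode, and the universal property then needs no computation.
\end{abstract}

\section{Introduction}

Preregular multilinear forms \cite{DV05,DV07} generalize nondegenerate bilinear forms. Extending \cite{DVL}, Bichon and Dubois-Violette attached to such a form $w$ an algebra $\calh(w)$, given by two matrices of generators and three families of relations. They proved that $\calh(w)$ is a Hopf algebra and that it is universal among the Hopf algebras preserving $w$ \cite[Proposition 4 and Theorem 5]{BDV}. This note gives a simpler, self-contained proof of both statements, under the same hypotheses.\\

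The idea is to consider, over an arbitrary algebra $A$, the pairs $(x,y)$ in which $x$ is a matrix preserving $w$ and $y$ is a right inverse of $x$. Let $Q$ be the twisting element of $w$. Two cofactor expansions show that $yx=1$ and that
\[
(x,y)\longmapsto (y,Q^{-1}xQ)
\]
sends such a pair over $A$ to such a pair over $A^\op$. It follows that $\calh(w)$ is just the algebra generated by a universal pair. The displayed map is its antipode, and its universal property amounts to the axiom $vS(v)=1$.\\

The closest earlier argument is that of \cite{BDV}. Our use of twisted cyclicity is a matrix form of the computation made there inside a Hopf algebra to prove Theorem 5, and the contraction which ends our lemma occurs there in Proposition 3. Chirvasitu, Walton and Wang \cite[Section 5]{CWW} allow a nontrivial determinant, and Huang et al.\ \cite[Section 3]{H+} extend their construction to cogroupoids. These two papers already obtain the relation involving $Q$ as a consequence, but from a presentation with a second family of relations of degree $m$, where $w$ is $m$-linear. Cofactor formulas for antipodes are classical \cite{Man}, and so is the method of checking that an inverse matrix satisfies the opposite relations; see \cite[Theorem 1]{Wang} and \cite[Section 2]{Far}. What we add is the reduction of the whole theorem to the above symmetry of pairs, which makes most of the earlier verifications unnecessary. No result of these papers is assumed.\\

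Section \ref{prel} sets up the matrix notation and Section \ref{pairs} proves the lemma. The theorem is derived in Section \ref{univ}. Two illustrations follow in Section \ref{ex}, and Section \ref{concl} compares the proof with the earlier ones.

\section{Preliminaries}\label{prel}

\subsection{Notations and conventions}

We work over an arbitrary field $\mathbb K$, with associative unital algebras. We fix a vector space $V$ with basis $e_1,\dots,e_n$ and an integer $m\geq 2$. An index occurring both up and down is summed. In a square matrix $x=(x^\mu_\nu)$ the upper index labels the rows. The letters $I=(\mu_1,\dots,\mu_{m-1})$ and $J=(\lambda_1,\dots,\lambda_{m-1})$ denote multi-indices, and
\[
x^J_I=x^{\lambda_1}_{\mu_1}\cdots x^{\lambda_{m-1}}_{\mu_{m-1}}.
\]

For rectangular matrices $a,b$ over an algebra $A$, we write $a\circ b$ for their product over the opposite algebra $A^\op$, so that $(a\circ b)_{ik}=\sum_j b_{jk}a_{ij}$. This product is associative, and $a\circ b=ab$ if $a$ or $b$ has its entries in $\mathbb K$.

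\subsection{Preregular multilinear forms}

An $m$-linear form $w$ on $V$ is {\sl preregular} when
\begin{enumerate}
\item[(i)] $w(\cdot,\dots,\cdot,X)=0$ only for $X=0$;
\item[(ii)] $w(X_1,\dots,X_m)=w(QX_m,X_1,\dots,X_{m-1})$ identically, for some $Q\in GL(V)$.
\end{enumerate}
Fix such a form. Put $w_{\lambda_1\dots\lambda_m}=w(e_{\lambda_1},\dots,e_{\lambda_m})$ and $Qe_\nu=Q^\mu_\nu e_\mu$, and let $W$ be the $n^{m-1}\times n$ matrix with entries $W_{I\nu}=w_{I\nu}$. Condition (i) says that $W$ has rank $n$, and (ii) says that $w_{I\nu}=w_{\lambda I}Q^\lambda_\nu$. Hence
\begin{equation}\label{W}
LW=1\ \text{ for some matrix $L$ over $\mathbb K$},\qquad (WQ^{-1})_{I\nu}=w_{\nu I}.
\end{equation}
For $x\in M_n(A)$ we set $x^Q=Q^{-1}xQ$, which has the same meaning over $A$ and over $A^\op$.

\section{Matrices preserving a preregular form}\label{pairs}

\begin{definition}
A matrix $x\in M_n(A)$ {\sl preserves $w$} if
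\begin{equation}\label{pres}
w_{\lambda_1\dots\lambda_m}x^{\lambda_1}_{\mu_1}\cdots x^{\lambda_m}_{\mu_m}=w_{\mu_1\dots\mu_m}1
\end{equation}
for all $\mu_1,\dots,\mu_m$. A {\sl $w$-pair} over $A$ is a pair $(x,y)$ of elements of $M_n(A)$ such that $x$ preserves $w$ and $xy=1$.
\end{definition}

\begin{lemma}\label{key}
Let $(x,y)$ be a $w$-pair over $A$. Then
\begin{enumerate}
\item[\rm(a)] the entries of $y$ lie in the subalgebra generated by those of $x$;
\item[\rm(b)] $yx=1$;
\item[\rm(c)] $(y,x^Q)$ is a $w$-pair over $A^\op$.
\end{enumerate}
\end{lemma}

\noindent\underbar{Proof}. Define the cofactor matrix $C=C(x)$ by $C_{I\lambda}=w_{J\lambda}x^J_I$. By (\ref{W}), $(CQ^{-1})_{I\lambda}=w_{\lambda J}x^J_I$. Splitting off the last factor in (\ref{pres}), or the first, gives
\[
C_{I\lambda}\,x^\lambda_\nu=w_{I\nu},\qquad x^\lambda_\nu\,(CQ^{-1})_{I\lambda}=w_{\nu I}.
\]
The second equation reads $(CQ^{-1})\circ x=WQ^{-1}$. Thus
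\begin{equation}\label{exp}
Cx=W=C\circ x^Q.
\end{equation}
Now $C=Cxy=Wy$, so $y=LC$, which proves (a). Multiplying (\ref{exp}) on the left by $L$ gives
\[
yx=1=y\circ x^Q.
\]
It remains to see that $y$ preserves $w$ over $A^\op$. Multiply (\ref{pres}) on the right by $y^{\mu_m}_{\nu_m}\cdots y^{\mu_1}_{\nu_1}$. Since $xy=1$, the factors on the left-hand side cancel from the middle outwards, leaving the required identity
\[
w_{\nu_1\dots\nu_m}1=w_{\mu_1\dots\mu_m}y^{\mu_m}_{\nu_m}\cdots y^{\mu_1}_{\nu_1}.\qquad\square
\]

\section{The universal Hopf algebra $\calh(w)$}\label{univ}

The algebra $\calh(w)$ of \cite{BDV} has as generators the entries of two $n\times n$ matrices $u$ and $s$. Its relations are, for all values of the free indices,
\begin{gather}
u^\mu_\lambda s^\lambda_\nu=\delta^\mu_\nu1,\label{R1}\\
Q^\lambda_\nu u^\rho_\lambda(Q^{-1})^\sigma_\rho s^\mu_\sigma=\delta^\mu_\nu1,\label{R2}\\
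w_{\lambda_1\dots\lambda_m}u^{\lambda_1}_{\mu_1}\cdots u^{\lambda_m}_{\mu_m}=w_{\mu_1\dots\mu_m}1.\label{R3}
\end{gather}
Relations (\ref{R1}) and (\ref{R3}) say that $(u,s)$ is a $w$-pair. Relation (\ref{R2}) says that $s\circ u^Q=1$, so it follows from the other two by Lemma \ref{key}(c). Therefore:
\begin{quote}
$(*)$ \ {\sl For every $w$-pair $(x,y)$ over an algebra $A$, there is an algebra map $\calh(w)\to A$ sending $u$ to $x$ and $s$ to $y$.}
\end{quote}
Moreover the entries of $u$ generate $\calh(w)$, by Lemma \ref{key}(a).

\begin{proposition}\label{hopf}
The formulas
\begin{gather*}
\Delta(u^\mu_\nu)=u^\mu_\lambda\otimes u^\lambda_\nu,\qquad
\Delta(s^\mu_\nu)=s^\lambda_\nu\otimes s^\mu_\lambda,\\
\varepsilon(u)=\varepsilon(s)=1,\qquad S(u)=s,\qquad S(s)=Q^{-1}uQ
\end{gather*}
determine a unique Hopf algebra structure on $\calh(w)$.
\end{proposition}

\noindent\underbar{Proof}. We obtain the three maps from $(*)$. The counit comes from the $w$-pair $(1,1)$ over $\mathbb K$. The antihomomorphism $S$ comes from $(s,u^Q)$, which is a $w$-pair over $\calh(w)^\op$ by Lemma \ref{key}(c). The coproduct comes from $(u'u'',s''s')$, where primes and double primes denote the copies in the first and second factors of $\calh(w)\otimes\calh(w)$. This is a $w$-pair because $u'u''s''s'=1$ and, using (\ref{R3}) in each factor in turn,
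\[
w_{\lambda_1\dots\lambda_m}u^{\lambda_1}_{\rho_1}\cdots u^{\lambda_m}_{\rho_m}\otimes u^{\rho_1}_{\mu_1}\cdots u^{\rho_m}_{\mu_m}=w_{\mu_1\dots\mu_m}1\otimes1.
\]

Since $\Delta$ and $\varepsilon$ are homomorphisms and $S$ is an antihomomorphism, the elements on which a given Hopf algebra axiom holds form a subalgebra. So we need only test the axioms on $u^\mu_\nu$. Both iterated coproducts give $u^\mu_\lambda\otimes u^\lambda_\rho\otimes u^\rho_\nu$. The counit axioms read $1u=u=u1$. The antipode axioms read $us=1=su$, and these are (\ref{R1}) and Lemma \ref{key}(b). The structure is unique because it is prescribed on generators. $\square$\\

Thus $e_\lambda\mapsto e_\mu\otimes u^\mu_\lambda$ is a coaction of $\calh(w)$ on $V$ whose matrix preserves $w$. It is the universal one.

\begin{theorem}[Bichon and Dubois-Violette]\label{main}
Suppose that $e_\lambda\mapsto e_\mu\otimes v^\mu_\lambda$ is a coaction on $V$ of a Hopf algebra $H$, and that $v$ preserves $w$. Then exactly one Hopf algebra map $\varphi:\calh(w)\to H$ sends $u$ to $v$.
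\end{theorem}

\noindent\underbar{Proof}. The coaction axioms are $\Delta(v^\mu_\nu)=v^\mu_\lambda\otimes v^\lambda_\nu$ and $\varepsilon(v)=1$, so the antipode axiom gives $vS(v)=1$. Hence $(v,S(v))$ is a $w$-pair, and $(*)$ yields an algebra map $\varphi$ with $\varphi(u)=v$ and $\varphi(s)=S(v)$. It commutes with $\Delta$, $\varepsilon$ and $S$ on the entries of $u$. As these generate $\calh(w)$, it is a Hopf algebra map and it is unique. $\square$

\section{Examples}\label{ex}

The proof of Lemma \ref{key} shows that $y=LC(x)$ in every $w$-pair. So $\calh(w)$ is also presented by the $n^2$ entries of $u$ alone, subject to (\ref{R3}) and
\begin{equation}\label{red}
uLC(u)=1,
\end{equation}
whichever left inverse $L$ of $W$ is chosen. In two familiar cases this takes the following form.

\subsection{Example 1: bilinear forms}

For $m=2$, $W$ is the invertible matrix $b$ of the form, $L=b^{-1}$ and $C(u)=u^tb$. Relations (\ref{R3}) and (\ref{red}) become $u^tbu=b$ and $ub^{-1}u^t=b^{-1}$. This is the presentation of \cite{DVL}.

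\subsection{Example 2: the signature form}

Let $w$ be the determinant on $\mathbb K^m$, for which $Q=(-1)^{m-1}1$. In the equation $Ws=C(u)$, take the row indexed by $(1,\dots,m)$ with $\mu$ omitted. It gives $s^\mu_\nu=(-1)^{\mu+\nu}d_{\nu\mu}$. Here $d_{\nu\mu}$ is the minor of $u$ obtained by deleting row $\nu$ and column $\mu$, the factors of each term being ordered by columns. The formula $s=LC(u)$ is therefore Cramer's rule.

\section{Conclusion: comparison with the earlier proofs}\label{concl}

The proof in \cite{BDV} has four stages.
\begin{enumerate}
\item The antipode of an arbitrary coacting Hopf algebra is computed (Theorem 2 there). Here only $vS(v)=1$ is used.
\item Five families of identities are derived in $\calh(w)$ (Proposition 3). The two which give $u^Q\circ s=1$ and express $u^Q$ in terms of $s$ are not needed here. If wanted, they are the identities $yx=1$ and $y=LC(x)$ for the pair $(s,u^Q)$ over $\calh(w)^\op$.
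\item The structure maps must be checked against three families of relations, and then against the Hopf algebra axioms (Proposition 4, where this verification is not written out). Here nothing is checked against (\ref{R2}), the existence of $S$ is Lemma \ref{key}(c), and the axioms are tested on $u$ only.
\item Relation (\ref{R2}) is verified in the coacting Hopf algebra (Theorem 5). Here there is no relation left to verify.
\end{enumerate}
The presentations of \cite{CWW,H+} likewise contain a family of relations beyond those of a $w$-pair, which the structure maps have to respect. The saving comes from using twisted cyclicity at the start, for matrices over any algebra. The one identity (\ref{exp}) then serves both to build the Hopf algebra and to prove it universal.

\begin{thebibliography}{9}

\bibitem{BDV} J. Bichon and M. Dubois-Violette, The quantum group of a preregular multilinear form, {\sl Lett. Math. Phys.} 103 (2013), 455--468. Numbering as in arXiv:1210.5337.

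\bibitem{CWW} A. Chirvasitu, C. Walton and X. Wang, On quantum groups associated to a pair of preregular forms, {\sl J. Noncommut. Geom.} 13 (2019), 115--159. arXiv:1605.06428.

\bibitem{DV05} M. Dubois-Violette, Graded algebras and multilinear forms, {\sl C. R. Math. Acad. Sci. Paris} 341 (2005), 719--724.

\bibitem{DV07} M. Dubois-Violette, Multilinear forms and graded algebras, {\sl J. Algebra} 317 (2007), 198--225.

\bibitem{DVL} M. Dubois-Violette and G. Launer, The quantum group of a non-degenerate bilinear form, {\sl Phys. Lett. B} 245 (1990), 175--177.

\bibitem{Far} M. Farinati, Universal quantum (semi)groups and Hopf envelopes: Erratum, arXiv:2207.03528.

\bibitem{H+} H. Huang, V. C. Nguyen, C. Ure, K. B. Vashaw, P. Veerapen and X. Wang, A cogroupoid associated to preregular forms, {\sl J. Noncommut. Geom.} 18 (2024), 1453--1483. arXiv:2112.09098.

\bibitem{Man} Yu. I. Manin, {\sl Quantum groups and non-commutative geometry}, CRM, Universit\'e de Montr\'eal, 1988.

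\bibitem{Wang} S. Wang, Quantum $ax+b$ group as quantum automorphism group of $k[x]$, arXiv:math/9807094.

\end{thebibliography}

\end{document}
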